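\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{chngcntr}
\usepackage[unicode]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\newcommand{\subsecref}[1]{\S\ref{#1}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Dmod}{\mathcal{D}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\Nmod}{\mathcal{N}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shH}{\mathscr{H}}
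\newcommand{\shHZ}{\shH_{\ZZ}}
\newcommand{\shHC}{\shH_{\CC}}
\newcommand{\shHe}{\shH^{\mathrm{e}}}
\newcommand{\HZ}{H_{\ZZ}}
\newcommand{\HR}{H_{\RR}}
\newcommand{\HC}{H_{\CC}}
\newcommand{\TZ}{T_{\ZZ}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dstn}{(\Delta^{\ast})^n}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The embedding theorem for N\'eron models]{A short proof of the embedding
theorem for complex analytic N\'eron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Schnell extended an arbitrary family of intermediate Jacobians across the boundary
by dividing the linear space of a coherent sheaf $F_0\Mmod$ by the integral classes.
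His main theorem says that these classes form a closed submanifold, so that the
quotient is a Hausdorff analytic space. We give a short proof of this theorem, with no
restriction on the boundary or on the monodromy. In place of the $\SL_2$-Orbit Theorem
in several variables, it uses the fact that $Q(h,Nh)$ is both a rational number with
bounded denominator and, up to a small error, the integral of a square.
\end{abstract}
\maketitle

\section{Overview}

\subsection{Introduction}

An intermediate Jacobian is a vector space modulo a lattice. When a family of them
degenerates, there are several natural ways to continue the vector spaces across the
boundary. The trouble lies with the lattices: their points may accumulate at places
where they do not belong, and then the quotient is not Hausdorff. This is the main
obstacle in P.~Griffiths' problem of finding N\'eron models for such families. It is
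most serious over a base of dimension at least two, where the coordinates can approach
the boundary at unrelated speeds.

C.~Schnell \cite{Schnell} overcame the obstacle by using M.~Saito's Hodge modules to
choose the extension of the vector spaces. He proved that the integral classes then
form a closed submanifold. The core of his proof is a uniform estimate for real
classes near a normal crossing divisor. It is derived from the $\SL_2$-Orbit Theorem
in several variables \cite{CKS}, by solving a perturbed system of linear equations for
the primitive components of a vector.

In this paper, we prove the same theorem without that estimate. We exploit the
integrality of the classes from the start, and this reduces the analysis to a
monotonicity formula along a single ray. The passage from an arbitrary boundary to a
normal crossing divisor is also shortened.

\subsection{Background}
\label{subsec:background}

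The mechanism is easiest to see for a nilpotent orbit $\Phi(z)=e^{zN}F$ of weight $-1$
in one variable, polarized by $Q$. Take a complex vector $w$ with $Nw=0$. Because of
the weight, exactly one real vector $u(y)$ is congruent to $w$ modulo $\Phi^0(iy)$. As
$y\to\infty$, the Hodge norm of $u$ stays bounded and that of $N$ goes to zero, and so
$Q(u,Nu)\to0$. A short computation gives $\frac{d}{dy}Q(u,Nu)=-2\norm{Nu}^2$, whence
\[
  Q\bigl(u(y),Nu(y)\bigr)=2\int_y^{\infty}\norm{Nu(t)}^2\,dt .
\]
Now suppose that, for one large value of $y$, the vector $u(y)$ is an integral class
$h$. The left-hand side is then a small rational number with bounded denominator. It
must be zero, and the right-hand side shows that $Nh=0$.

For instance, for the Tate curve one has $Ne_2=e_1$, $Q(e_2,e_1)=1$, and
$\Phi^0(z)=\CC(e_2+ze_1)$. If $w=\lambda e_1$, then $Q(u,Nu)=(\Im\lambda/y)^2$, and
this is an integer for $y>\abs{\lambda}$ only when $\lambda$ is real.

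In several variables, the same reasoning applies to the coordinate with the largest
imaginary part, because all errors are then too small to matter. Once $h$ is known to
be invariant in that direction, the coordinate can be lowered to the size of the next
one, and the argument starts over.

\subsection{Summary of the main results}
\label{subsec:summary}

Let $\Xb$ be a complex manifold of dimension $n$, and let $j\colon X\hookrightarrow\Xb$
be the complement of a nowhere dense closed analytic subset. Let $\shH$ be a polarized
variation of integral Hodge structure of weight $-1$ on $X$. It extends to a polarized
Hodge module of weight $n-1$ with strict support $\Xb$, whose filtered left
$\Dmod$-module we denote by $(\Mmod,F)$. The coherent sheaf $F_0\Mmod$ extends the
Hodge bundle $F^0\shH$. Put
\[
  T(F_0\Mmod)=\Spec_{\Xb}\bigl(\Sym F_0\Mmod\bigr),
\]
and let $\TZ$ be the \'etal\'e space of $j_{\ast}\shHZ$. Pairing by the polarization
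defines a holomorphic map $\eps\colon\TZ\to T(F_0\Mmod)$ over $\Xb$ (see
\subsecref{subsec:pairings}). We prove the following result, which is
\cite[Theorem~A]{Schnell}.

\begin{theoremA}[C.~Schnell]\label{thm:A}
The holomorphic map $\eps\colon\TZ\to T(F_0\Mmod)$ is proper and is a closed embedding.
The fiberwise quotient $T(F_0\Mmod)/\TZ$ is a Hausdorff analytic space.
\end{theoremA}

The heart of the matter is a local statement in which Hodge modules do not appear.
Suppose that $X=\dstn$, with coordinates $s_1,\dotsc,s_n$, and that the monodromy is
unipotent. Let $\HH^n\to\dstn$ be the universal covering, with $s_j=e^{2\pi iz_j}$. Let
$\HZ$ be the lattice of flat integral sections on $\HH^n$, and let $\shHe$ be
P.~Deligne's canonical extension.

\begin{theoremA}\label{thm:B}
Let $h(m)\in\HZ$ and $z(m)\in\HH^n$ be sequences with $0\leq\Re z_j(m)\leq1$ and
$\Im z_j(m)\to\infty$ for every $j$. Suppose that $Q\bigl(h(m),\sigma(z(m))\bigr)$ is
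bounded whenever $\sigma$ is a germ at $0$ of a section of $F^0\shHe$, or the
derivative with respect to some $s_j$ of a germ of a section of $F^1\shHe$. Then a
subsequence of $h(m)$ is constant, and its value is invariant under the monodromy.
\end{theoremA}

Part~\ref{sec:construction} deduces Theorem~\ref{thm:A} from Theorem~\ref{thm:B}, using
resolution of singularities and the basic properties of mixed Hodge modules.
Part~\ref{sec:normal-crossing}, which can be read on its own, proves
Theorem~\ref{thm:B}. It takes three facts from the literature: the holomorphic
extension of the Hodge bundles, the existence of the limit mixed Hodge structure, and
the distance-decreasing property of period maps. No lemma from \cite{Schnell} is
assumed. We do not reprove the estimate for real classes in that paper, which is no
longer needed for Theorem~\ref{thm:A}, nor its further results about normal functions.

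\subsection{History of the problem}

Over a curve, S.~Zucker \cite{Zucker} extended the family by means of the canonical
extension, but the result need not be Hausdorff. M.~Green, P.~Griffiths, and M.~Kerr
\cite{GGK} singled out a subspace of it, which M.~Saito \cite{Saito-H} proved to be
Hausdorff. P.~Brosnan, G.~Pearlstein, and M.~Saito \cite{BPS} generalized that space to
bases of any dimension, as a topological space. M.~Saito and C.~Schnell \cite{SS} gave
a separate proof of Theorem~\ref{thm:A} for curves, based on \cite{Saito-H}; their
Remark~2.8 shows that first derivatives suffice in that case. In higher dimension, we
know of no proof other than the one in \cite{Schnell}. (Our description and numbering
of that paper follow its first arXiv version. For a survey of the subject, see
\cite{Charles}.)

Several ingredients of our argument have earlier sources. The monotonicity formula is a
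local form of the semipositivity of the Betti form of a normal function, due to R.~Hain
\cite[Theorem~13.1]{Hain}; see also \cite{GZ}. Its algebraic counterpart is the
polarization of the image of $N$ in the descent lemma of \cite{CKS-L2}. Playing
integrality against exponentially small errors goes back to E.~Cattani, P.~Deligne, and
A.~Kaplan \cite{CDK}. The condition in Definition~\ref{def:tame} is modeled on one in
\cite{Schnell-Hdg}, and the maximum principle is applied to Hodge norms as in
\cite{SabS}. What appears to be new is that the vanishing of $Q(h,Nh)$ can be used to
force invariance, one coordinate at a time.

In Part~\ref{sec:construction}, the map in Lemma~\ref{lem:restriction} and the weight
argument in Proposition~\ref{prop:pullback} are C.~Schnell's ideas, and we include
their proofs. By applying them directly on a polydisk, we avoid three steps of
\cite{Schnell}: showing that the pullback maps do not depend on choices, showing first
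that the closure of $\eps(\TZ)$ is analytic, and testing that closure with arcs.

\subsection{Conventions}

The local system $\shHZ$ is torsion-free, and $Q$ is alternating with integer values on
it. The Hodge norm of a vector of type $(p,q)$ is given by
$\norm{v}^2=i^{p-q}Q(v,\bar v)$. Increasing and decreasing Hodge filtrations are
related by $F_p=F^{-p}$. Mixed Hodge modules are graded-polarizable, and are denoted by
the same letter as their underlying left $\Dmod$-modules. We write $\mm_x$ for the ideal
of a point $x$, and $\mm$ for that of $0\in\Delta^n$.

\section{The construction of the analytic space}
\label{sec:construction}

\subsection{Pairings with flat sections}
\label{subsec:pairings}

We shall use M.~Saito's structure theorem \cite[3.18--3.21]{Saito-MHM} in the following
form. A polarizable variation on a dense Zariski-open subset has a unique extension to
a polarizable Hodge module with strict support, and the perverse sheaf of this extension
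is the intersection complex. Every polarizable Hodge module is a direct sum of modules
with strict support. In the normal crossing case with unipotent monodromy,
\begin{equation}\label{eq:canonical}
  F^p\shHe\subseteq F_{-p}\Mmod .
\end{equation}

Let $h$ be a section of $j_{\ast}\shHC$ over an open set $U\subseteq\Xb$. Then $Q(h,-)$
is a morphism of local systems $\shHC\to\CC$ on $U\cap X$. Under the Riemann--Hilbert
correspondence, its intermediate extension becomes a $\Dmod$-linear morphism
\[
  q_h\colon\Mmod|_U\to\shO_U .
\]
If $h$ is rational, then $q_h$ comes from a morphism of perverse sheaves over $\QQ$.

Suppose that $\sigma_1,\dotsc,\sigma_r$ generate $F_0\Mmod$ over $U$. The relations
among them cut out $T(F_0\Mmod)|_U$ as a closed subspace of $U\times\CC^r$, and
\[
  \eps(x,h)=\bigl(x,\,q_h(\sigma_1)(x),\dotsc,q_h(\sigma_r)(x)\bigr).
\]
Note that $B\cap X$ is connected for every ball $B\subseteq\Xb$. Two sections of
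$j_{\ast}\shHZ$ over $B$ that agree at one point are therefore equal, and so the
complex manifold $\TZ$ is Hausdorff.

\begin{lemma}\label{lem:fiber}
For $x\in\Xb$, the rule $h\mapsto q_h(-)(x)$ is an isomorphism from the stalk
$(j_{\ast}\shHC)_x$ to the dual of the vector space $\Mmod/\mm_x\Mmod$.
\end{lemma}

\begin{proof}
If $q_h(\sigma)$ vanishes at $x$ for every germ $\sigma$, then so do all its
derivatives, since $q_h$ is $\Dmod$-linear. Thus $q_h=0$ near $x$, and $h=0$. It remains
to compare dimensions. Let $i$ be the inclusion of $x$. Then $\Mmod/\mm_x\Mmod$ is
$H^ni^!$ of the intersection complex. As that complex is self-dual, the dual space is
its $H^{-n}i^{\ast}$, which is $(j_{\ast}\shHC)_x$.
\end{proof}

\subsection{The $V$-filtration and restriction to submanifolds}

Let $\Nmod$ be a mixed Hodge module of weight $\geq w$, let $t$ be a coordinate
function, and let $i$ be the inclusion of the hypersurface $t=0$. We index the
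$V$-filtration so that $t\partial_t-\alpha$ is nilpotent on $\Gr_V^{\alpha}\Nmod$. The
following facts are part of the foundations of the theory
\cite[3.2.1, 5.1.14]{Saito-HM}, \cite[2.24, 2.26]{Saito-MHM}.
\begin{enumerate}[label=(\alph*)]
\item The map $t\colon\Gr_V^{\alpha}\Nmod\to\Gr_V^{\alpha+1}\Nmod$ is bijective for
$\alpha\neq-1$, and $F_pV^{>0}\Nmod=t\cdot F_pV^{>-1}\Nmod$.
\item The map $t\colon(\Gr_V^{-1}\Nmod,F)\to(\Gr_V^0\Nmod,F)$ underlies a morphism of
mixed Hodge modules, and is therefore strict for $F$. Its cokernel is
$H^1i^!\Nmod(1)$, and has weight $\geq w-1$.
\end{enumerate}

\begin{lemma}\label{lem:restriction}
Let $t_1,\dotsc,t_k$ be part of a coordinate system, let $Z$ be their common zero
locus, and let $I_Z$ be its ideal. Then $\Nmod_Z=\Nmod/I_Z\Nmod$ underlies a mixed Hodge
module of weight $\geq w-k$. There is an $\shO_Z$-linear map
\[
  \beta\colon F_0\Nmod_Z\to F_0\Nmod/I_ZF_0\Nmod
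\]
whose composition with the natural map to $\Nmod_Z$ is the inclusion. Both $\Nmod_Z$ and
$\beta$ are functorial in $\Nmod$. Where $\Nmod$ is a variation of Hodge structure,
$\Nmod_Z$ is its restriction to $Z$ and $\beta$ is the identity.
\end{lemma}

\begin{proof}
Let $k=1$. By (a), the cokernel in (b) is
$V^0\Nmod/tV^{-1}\Nmod\simeq\Nmod/t\Nmod$. By strictness and (a),
\[
  F_0\Nmod_Z=\frac{F_0V^0\Nmod}{F_0V^{>0}\Nmod+tF_0V^{-1}\Nmod}
  =\frac{F_0V^0\Nmod}{tF_0V^{-1}\Nmod},
\]
and we let $\beta$ be the evident map from here to $F_0\Nmod/tF_0\Nmod$. It is
functorial because morphisms preserve $F$ and $V$. For a variation of Hodge structure,
$V^0\Nmod=V^{-1}\Nmod=\Nmod$, which gives the last assertion. For general $k$, apply
this construction to $t_1,\dotsc,t_k$ in turn.
\end{proof}

\subsection{Pullback to a polydisk}

Let $f\colon\Delta^n\to\Xb$ be a holomorphic map into a coordinate chart, with $f(0)=x$
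and $f(\dstn)\subseteq X$. Let $\shH'$ be the pullback of $\shH$ to $\dstn$, and let
$\Mmod'$ be the Hodge module on $\Delta^n$ that extends it. The next result compares the
two Hodge filtrations, and tells us when a class that is invariant on $\dstn$ is
invariant under the entire local monodromy group at $x$.

\begin{proposition}\label{prop:pullback}
There is a morphism $\gamma\colon F_0\Mmod'\to f^{\ast}F_0\Mmod$, equal to the identity
over $\dstn$, with the following property. Let $h$ be a section of $\shHZ'$ over
$\dstn$. Suppose that $q_h(\sigma)(0)=0$ for every germ $\sigma$ of $F_0\Mmod'$ at $0$
with $\gamma(\sigma)\in\mm\cdot f^{\ast}F_0\Mmod$. Then, near $0$, the section $h$ is the
pullback of an element of $(j_{\ast}\shHZ)_x$.
\end{proposition}

\begin{proof}
The pullback of $(\Mmod,F)$ to $\Delta^n\times\Xb$ underlies a Hodge module of weight
$2n-1$ \cite[2.19, 2.26]{Saito-MHM}. If $\zeta_1,\dotsc,\zeta_n$ are the coordinates on
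$\Xb$, the graph of $f$ is defined by the functions $\zeta_j-f_j(s)$. Applying
Lemma~\ref{lem:restriction} to them, we find that $\Nmod=f^{\ast}\Mmod$ underlies a mixed
Hodge module of weight $\geq n-1$, and we get a map $F_0\Nmod\to f^{\ast}F_0\Mmod$. The
submodule $W_{n-1}\Nmod$ is pure and restricts to $\shH'$ on $\dstn$, so its summand with
strict support $\Delta^n$ is $\Mmod'$. We define $\gamma$ as the composition
\[
  F_0\Mmod'\to F_0\Nmod\to f^{\ast}F_0\Mmod .
\]

Now apply Lemma~\ref{lem:restriction} to the coordinates $s_1,\dotsc,s_n$. The inclusion
$\Mmod'\subseteq\Nmod$ induces a morphism
\[
  P'=\Mmod'/\mm\Mmod'\longrightarrow P=\Nmod/\mm\Nmod=\Mmod/\mm_x\Mmod
\]
of mixed Hodge structures of weight $\geq-1$. Let $L$ be its kernel. We claim that the
functional $\ell=q_h(-)(0)$ on $P'$ vanishes on $L$.

Given $\lambda\in F_0L$, choose a germ $\sigma$ of $F_0\Mmod'$ that represents
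$\beta(\lambda)$. Its class in $P'$ is $\lambda$. Since $\lambda$ goes to zero in $P$ and
$\beta$ is functorial, $\sigma$ belongs to $\mm F_0\Nmod$. Hence
$\gamma(\sigma)\in\mm\cdot f^{\ast}F_0\Mmod$, and $\ell(\lambda)=0$ by assumption. So
$\ell$ vanishes on $F_0L$. Moreover, $\ell$ is obtained by applying $H^ni^!$ to a
morphism of perverse sheaves over $\QQ$, and so its kernel is stable under conjugation.
But $L=F_0L+\overline{F_0L}$, because $p+q\geq-1$ implies that $p\geq0$ or $q\geq0$. This
proves the claim.

It follows that $\ell$ is induced by a functional on $P$. By Lemma~\ref{lem:fiber}, that
functional is $q_{h_0}(-)(x)$ for some $h_0\in(j_{\ast}\shHC)_x$. The restriction of
$f^{\ast}q_{h_0}$ to $\Mmod'$ is $q_{f^{\ast}h_0}$, as one sees over $\dstn$. Thus $h$ and
$f^{\ast}h_0$ define the same functional on $P'$, and Lemma~\ref{lem:fiber} for $\shH'$
gives $h=f^{\ast}h_0$. Finally, $h_0$ is flat and is integral at one point, hence
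integral.
\end{proof}

\subsection{Reduction to the normal crossing case}

For the rest of this part, we assume Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:sequences}
If $(x_m,h_m)$ is a sequence in $\TZ$ whose image under $\eps$ converges, then it has a
convergent subsequence.
\end{theorem}

\begin{proof}
Let $x=\lim x_m$, and let $\sigma_1,\dotsc,\sigma_r$ generate $F_0\Mmod$ near $x$. Choose
balls $B_m$ around $x_m$, with radii going to zero, such that $h_m$ is defined on $B_m$
and the functions $q_{h_m}(\sigma_i)$ on $B_m$ are bounded independently of $m$.

By resolution of singularities \cite{Hironaka}, there is a proper map from an
$n$-dimensional complex manifold onto a neighborhood of $x$, under which the preimage of
$\Xb-X$ is a normal crossing divisor. Lift the points $x_m$, pass to a convergent
subsequence, and take a small polydisk around the limit in which the divisor lies in
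$s_1\dotsm s_n=0$. The monodromy around each coordinate hyperplane is quasi-unipotent
\cite[Lemma~4.5]{Schmid}, so a substitution $s_j\mapsto s_j^k$ makes it unipotent. The
result is a map $f\colon\Delta^n\to\Xb$ as in Proposition~\ref{prop:pullback}, such that
$\shH'$ has unipotent monodromy and the $x_m$ are the images of points converging to
$0$. Moving those points slightly, we get $s(m)\in\dstn$ with $s(m)\to0$ and
$f(s(m))\in B_m$.

Lift $s(m)$ to $z(m)\in\HH^n$ with real parts in $[0,1]$, and let $h(m)\in\HZ$ be the
value of $h_m$ at this point. For a germ $\sigma$ of $F_0\Mmod'$ at $0$, write
$\gamma(\sigma)=\sum a_i\otimes\sigma_i$ with $a_i$ holomorphic. Then
\begin{equation}\label{eq:pairing}
  Q\bigl(h(m),\sigma(z(m))\bigr)
  =\sum_{i=1}^r a_i\bigl(s(m)\bigr)\cdot q_{h_m}(\sigma_i)\bigl(f(s(m))\bigr)
\end{equation}
is bounded. By \eqref{eq:canonical} and the inclusion
$\partial_{s_j}F_{-1}\Mmod'\subseteq F_0\Mmod'$, this covers all the sections in
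Theorem~\ref{thm:B}. Along a subsequence, $h(m)$ is therefore equal to a fixed section
$h$ of $\shHZ'$ over $\dstn$.

The left-hand side of \eqref{eq:pairing} now converges to $q_h(\sigma)(0)$. If
$\gamma(\sigma)\in\mm\cdot f^{\ast}F_0\Mmod$, we can take all $a_i(0)=0$, and the
right-hand side converges to zero. Proposition~\ref{prop:pullback} shows that
$h=f^{\ast}h_0$ for a section $h_0$ of $j_{\ast}\shHZ$ near $x$. For large $m$, the
sections $h_m$ and $h_0$ agree at a point of $B_m$, hence on all of $B_m$. Consequently,
$(x_m,h_m)$ converges to $(x,h_0)$.
\end{proof}

\subsection{The quotient}

What is left of Theorem~\ref{thm:A} is point-set topology.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $T=T(F_0\Mmod)$. Theorem~\ref{thm:sequences} implies that $\eps$ is a closed map.
It also implies that $\eps$ is injective: if $h\neq0$ and $\eps(x,h)=(x,0)$, then the
sequence $(x,mh)$ has constant image and no convergent subsequence. So $\eps$ is a
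homeomorphism onto a closed subset, and in particular proper. Being locally a section of
$T\to\Xb$, it is a closed embedding.

Translation by a local section of $j_{\ast}\shHZ$ is an automorphism of $T$ over an open
subset of $\Xb$, and so the quotient map $T\to T/\TZ$ is open. The equivalence relation
is closed, because it is the preimage of $\eps(\TZ)$ under the difference map
$T\times_{\Xb}T\to T$. The quotient is therefore Hausdorff. Since the zero section is open
in $\TZ$, it has a neighborhood in $T$ that contains no other point of $\eps(\TZ)$. By
continuity of the difference map, every point of $T$ then has an open neighborhood that
injects into $T/\TZ$. We take these open sets as charts. The transition maps are locally
translations as above, and so the charts make $T/\TZ$ an analytic space.
\end{proof}

\section{The normal crossing case with unipotent monodromy}
\label{sec:normal-crossing}

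\subsection{The period map in normal form}

We return to the setting of Theorem~\ref{thm:B}. Let $\Phi(z)$ be the Hodge filtration on
$\HC$ at the point $z\in\HH^n$, and let $N_j$ be the logarithm of the monodromy around
$s_j=0$, so that increasing $z_j$ by $1$ turns $\Phi(z)$ into $e^{N_j}\Phi(z)$. The $N_j$
are rational, nilpotent, commuting infinitesimal isometries of $Q$. We write
\[
  zN=\sum z_jN_j,\qquad y_j=\Im z_j,\qquad \mu=\mu(z)=\max_j y_j .
\]

The filtration $e^{-zN}\Phi(z)$ is a holomorphic function of $s$ on all of $\Delta^n$
\cite[Theorem~4.12]{Schmid}; let $F$ be its value at $0$. Let $W$ be the monodromy weight
filtration of $N_1+\dotsb+N_n$, centered at $-1$. Then $(W,F)$ is a mixed Hodge
structure, compatible with $Q$, and every $N_j$ is a morphism of type $(-1,-1)$
\cite[Theorem~6.16]{Schmid}, \cite[Theorem~3.3]{CK-82}. In terms of Deligne's
decomposition, put $H^p=\bigoplus_qI^{p,q}$. Then
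\[
  F^p=\bigoplus_{k\geq p}H^k,\qquad N_jH^p\subseteq H^{p-1},\qquad
  Q(H^p,H^k)=0\ \text{ unless } p+k=-1 .
\]
The infinitesimal isometries that lower this grading form a complement to the stabilizer
of $F$. For small $s$, we can therefore write
\[
  \Phi(z)=E(z)F,\qquad E(z)=e^{zN}g(s),
\]
where $g(s)$ is a holomorphic family of isometries of $Q$ with $g(0)=\id$ and
$(g(s)-\id)H^p\subseteq H^{<p}$. The bundle $F^p\shHe$ is generated near $0$ by the
sections $E(z)v$ with $v\in F^p$. The following lemma is standard
\cite[Proposition~2.6]{CK-89}.

\begin{lemma}\label{lem:normal-form}
The operator $g(s)$ commutes with $N_j$ when $s_j=0$, and
\[
  E^{-1}N_jE=N_j+O(s_j),\qquad E^{-1}\partial_{z_j}E=N_j+O(s_j).
\]
\end{lemma}

\begin{proof}
By Griffiths transversality, the operator
\[
  E^{-1}\partial_{z_j}E=g^{-1}N_jg+2\pi is_j\,g^{-1}\partial_{s_j}g
\]
maps $F^p$ into $F^{p-1}$. When $s_j=0$, it follows that $g^{-1}N_jg-N_j$ maps $H^p$ into
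$F^{p-1}$. It also maps $H^p$ into $H^{<p-1}$, and hence is zero. Both formulas follow,
since $E^{-1}N_jE=g^{-1}N_jg$ is holomorphic in $s$.
\end{proof}

\subsection{Bounds for the Hodge norm}

Choose $a\geq1$ such that $g$ is holomorphic near the closed polydisk
$\abs{s_j}\leq e^{-2\pi a}$, and let $\Sigma$ be the set of $z$ with $0\leq\Re z_j\leq1$
and $y_j\geq a$ for all $j$. We write $\abs{v}$ for a fixed norm on $\HC$, and
$\norm{v}_z$ for the Hodge norm at $z$. The letters $C$ and $d$ stand for positive
constants that may grow from line to line. For example, $\abs{E(z)^{\pm1}}\leq C\mu^d$ on
$\Sigma$.

\begin{lemma}\label{lem:norm}
The following inequalities hold for all $z\in\Sigma$ and $v\in\HC$.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{en:poly} $C^{-1}\mu^{-d}\abs{v}\leq\norm{v}_z\leq C\mu^d\abs{v}$.
\item\label{en:N} $\norm{N_jv}_z\leq Cy_j^{-1/2}\norm{v}_z$.
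\item\label{en:inv} If $N_jv=0$ for all $j$ in a subset $I\subseteq\{1,\dotsc,n\}$, then
$\norm{v}_z\leq C\mu_I^d\abs{v}$, where $\mu_I$ is the largest among $a$ and the $y_j$
with $j\notin I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the Higgs field in the direction $z_j$. The distance-decreasing property
says that its Hodge norm is at most $C/y_j$ \cite[Corollary~3.17]{Schmid}. For the metric
connection $D$ on the Hodge bundles, one has $D_{\bar z_j}\theta=0$, and a flat section
$v\neq0$ satisfies $D_{z_j}v=-\theta v$ and $D_{\bar z_j}v=-\theta^{\ast}v$. With
$\varphi=\norm{v}_z^2$, this gives
\[
  \partial_{z_j}\varphi=-2\langle\theta v,v\rangle=-2\langle v,\theta^{\ast}v\rangle,
  \qquad
  \partial_{z_j}\partial_{\bar z_j}\varphi=2\norm{\theta v}^2+2\norm{\theta^{\ast}v}^2 .
\]
In particular, $\abs{\partial_{z_j}\log\varphi}\leq C/y_j$, and integration gives
\ref{en:poly}.

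Integrating over a horizontal segment of length one shows that $T=e^{N_j}$ has operator
norm at most $e^{C/y_j}$ for $\norm{\cdot}_z$. In a suitable orthonormal basis, $T$ is
triangular with ones on the diagonal. If $r=\dim\HC$, the Hilbert--Schmidt norms
therefore satisfy
\[
  \norm{T-\id}_{\mathrm{HS}}^2=\norm{T}_{\mathrm{HS}}^2-r\leq r\bigl(e^{2C/y_j}-1\bigr).
\]
As $N_j$ is a polynomial in $T-\id$ without constant term, we get \ref{en:N}.

The formulas above also give
$\abs{\partial_{z_j}\varphi}^2\leq4\varphi\norm{\theta v}\norm{\theta^{\ast}v}
\leq\varphi\,\partial_{z_j}\partial_{\bar z_j}\varphi$, so $\log\varphi$ is subharmonic in
$z_j$. If $N_jv=0$, it is a single-valued function of $s_j$. For every $\delta>0$, the
subharmonic function $\log\varphi-\delta y_j$ tends to $-\infty$ at $s_j=0$, by
\ref{en:poly}. Apply the maximum principle and let $\delta\to0$: we find that $\varphi$
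is bounded by its maximum on the circle $y_j=a$. Doing this for each $j\in I$ in turn,
and then using \ref{en:poly}, we obtain \ref{en:inv}.
\end{proof}

Since the weight is $-1$, we have $\HC=\Phi^0(z)\oplus\overline{\Phi^0(z)}$. Every
$v\in\HC$ is thus congruent modulo $\Phi^0(z)$ to a unique real vector $\rho_z(v)$. It
equals $v'+\overline{v'}$, where $v'$ is the component of $v$ in $\overline{\Phi^0(z)}$.
The map $\rho_z$ is $\RR$-linear, and on $\Sigma$,
\begin{equation}\label{eq:rho}
  \norm{\rho_z(v)}_z\leq\sqrt2\,\norm{v}_z,\qquad \abs{\rho_z(v)}\leq C\mu^d\abs{v}.
\end{equation}

\subsection{Tame sequences}

For $z\in\Sigma$ and $h\in\HR$, let $b=b(z,h)$ be the component of $E(z)^{-1}h$ in
$H^{<0}$. Then
\begin{equation}\label{eq:h-b}
  h=\rho_z\bigl(E(z)b\bigr),\qquad\text{and hence}\qquad \abs{h}\leq C\mu^d\abs{b}.
\end{equation}
When dealing with sequences, we omit the index $m$ and discard finitely many terms as
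needed. Constants may depend on the sequence, but not on $m$.

\begin{definition}\label{def:tame}
A sequence $(z,h)$ in $\Sigma\times\HZ$ is \emph{tame} if $y_j\to\infty$ for every $j$,
the vectors $b=b(z,h)$ are bounded, and $N_jb=O(e^{-y_j})$ for every $j$.
\end{definition}

\begin{lemma}\label{lem:tame}
The sequence in Theorem~\ref{thm:B} is tame.
\end{lemma}

\begin{proof}
For $v\in F^0$, the numbers $Q(h,Ev)=Q(b,v)$ are bounded. The pairing between $H^{<0}$
and $F^0$ is perfect, so $b$ is bounded. For $v\in F^1$, the vector
$E^{-1}(\partial_{z_j}E)v$ lies in $F^0$, and Lemma~\ref{lem:normal-form} gives
\[
  2\pi is_j\,Q\bigl(h,\partial_{s_j}(Ev)\bigr)
  =Q\bigl(b,E^{-1}(\partial_{z_j}E)v\bigr)=-Q(N_jb,v)+O(s_j).
\]
The left-hand side is $O(s_j)$ by assumption. Since $N_jb$ lies in $H^{<-1}$, which pairs
perfectly with $F^1$, we get $N_jb=O(s_j)$.
\end{proof}

\subsection{The monotonicity formula}

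Here is the precise form of the computation from \subsecref{subsec:background}. Fix
$z\in\Sigma$ with $y_1=\mu$. For $t\geq\mu$, let $z(t)$ be the point obtained from $z$ by
changing $y_1$ to $t$, and write $\norm{\cdot}$ for the Hodge norm at $z(t)$.

\begin{lemma}\label{lem:monotone}
Let $w\in\HC$ satisfy $N_1w=0$, and put $u(t)=\rho_{z(t)}(w)$. Then
\[
  \frac{d}{dt}Q(u,N_1u)=-2\norm{N_1u}^2+O\bigl(e^{-t}\abs{w}^2\bigr),\qquad
  \norm{\dot u}=\norm{N_1u}+O\bigl(e^{-t}\abs{w}\bigr),
\]
with implied constants that are independent of $z$, $w$, and $t$.
\end{lemma}

\begin{proof}
We may assume that $\abs{w}=1$. Write $\approx$ for equality up to $O(t^de^{-2\pi t})$.
As $\mu(z(t))=t$, it does not matter which of the two norms is used for this. We have
$u=w+E\phi$, where $E=E(z(t))$, and $\phi(t)\in F^0$ is smooth and of size $O(t^d)$. Since
$N_1w=0$, Lemma~\ref{lem:normal-form} gives
\[
  N_1u\approx EN_1\phi,\qquad \dot u\approx iEN_1\phi+E\dot\phi .
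\]
Now $EN_1\phi$ lies in $\Phi^{-1}(z(t))$, so it is congruent modulo $\Phi^0(z(t))$ to a
vector $\xi$ of Hodge type $(-1,0)$. Also, $E\dot\phi$ lies in $\Phi^0(z(t))$. We apply
$\rho_{z(t)}$ to both relations. Because $N_1u$ and $\dot u$ are real, the result is
\[
  N_1u\approx\xi+\bar\xi,\qquad \dot u\approx i\xi-i\bar\xi .
\]
Both right-hand sides have Hodge norm $\sqrt2\,\norm{\xi}$, which proves the second
formula. For the first, note that $\xi=O(t^d)$, and so
\[
  \frac{d}{dt}Q(u,N_1u)=2Q(\dot u,N_1u)\approx4iQ(\xi,\bar\xi)=-4\norm{\xi}^2
  \approx-2\norm{N_1u}^2. \qedhere
\]
\end{proof}

\subsection{Invariance in the largest variable}

This section contains the main step.

\begin{proposition}\label{prop:largest}
Let $(z,h)$ be a tame sequence, and let $k$ be an index such that $y_k=\mu$ for all $m$.
Then $N_kh=0$ for all large $m$.
\end{proposition}

\begin{proof}
We may assume that $k=1$. Call a sequence \emph{negligible} if it is $O(\mu^{-\ell})$ for
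every $\ell$. This property survives multiplication by powers of $\mu$.

We first replace $E(z)b$ by a vector that is invariant in all the large directions. Let
$I$ be the set of $j$ with $y_j\geq(\log\mu)^2$. It contains $1$, and although it depends
on $m$, it takes only finitely many values. For $j\in I$, both $s_j$ and $N_jb$ are
negligible. By linear algebra, $b$ differs by a negligible amount from a vector
$b_I\in\bigcap_{j\in I}\ker N_j$. Let $s^I$ be obtained from $s$ by setting the coordinates
in $I$ to zero, and put
\[
  w=e^{zN}g(s^I)\,b_I .
\]
Then $w-E(z)b$ is negligible. By Lemma~\ref{lem:normal-form}, $N_jw=0$ for $j\in I$. For
the same reason, only the $z_j$ with $j\notin I$ contribute to the exponential, so
$\abs{w}\leq C(\log\mu)^d$.

Let $u(t)=\rho_{z(t)}(w)$ as in Lemma~\ref{lem:monotone}, and set $A(t)=Q(u,N_1u)$. By
\eqref{eq:rho} and \eqref{eq:h-b}, the difference $u(\mu)-h$ is negligible, and hence so
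is $A(\mu)-Q(h,N_1h)$. On the other hand, \eqref{eq:rho} and
Lemma~\ref{lem:norm}\ref{en:inv} give $\norm{u(t)}\leq C(\log\mu)^d$ for every
$t\geq\mu$. Together with Lemma~\ref{lem:norm}\ref{en:N}, this shows that
\begin{equation}\label{eq:A}
  \abs{A(t)}\leq C(\log\mu)^d\,t^{-1/2}\qquad(t\geq\mu).
\end{equation}
Taking $t=\mu$, we see that $Q(h,N_1h)\to0$ as $m\to\infty$. These are rational numbers
with bounded denominators. Therefore $Q(h,N_1h)=0$ for large $m$, and $A(\mu)$ is
negligible.

For fixed $m$, \eqref{eq:A} also shows that $A(t)\to0$ as $t\to\infty$. Integrating the
first formula in Lemma~\ref{lem:monotone}, we conclude that
\[
  2\int_{\mu}^{\infty}\norm{N_1u}^2\,dt=A(\mu)+O\bigl(e^{-\mu}\abs{w}^2\bigr)
\]
is negligible. By the Cauchy--Schwarz inequality and the second formula, so are the
integrals of $\norm{N_1u}$ and $\norm{\dot u}$ over $[\mu,\mu+1]$. By
Lemma~\ref{lem:norm}\ref{en:poly}, the same holds for the fixed norm. Since
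\[
  \abs{N_1u(\mu)}\leq\int_{\mu}^{\mu+1}\bigl(\abs{N_1u}+C\abs{\dot u}\bigr)\,dt,
\]
the vector $N_1u(\mu)$ is negligible, and therefore $N_1h$ is too. But $N_1h$ lies in the
discrete group $N_1\HZ$, and so it vanishes for large $m$.
\end{proof}

\subsection{Proof of the local theorem}

It remains to work our way down through the coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The sequence $(z,h)$ is tame by Lemma~\ref{lem:tame}. After passing to a subsequence and
renumbering, we may assume that $y_1\geq\dotsb\geq y_n$. We show by induction on $k$ that
$N_kh=0$ for large $m$. Suppose that this is known for all smaller indices, and put
\[
  z'=(z_k,\dotsc,z_k,z_{k+1},\dotsc,z_n).
\]
Then $\mu(z')=y_k$, so by Proposition~\ref{prop:largest}, it is enough to prove that
$(z',h)$ is tame.

Let $s'$ be the image of $z'$ in $\dstn$, and let $b'=b(z',h)$. By the inductive
hypothesis, $e^{-zN}h=e^{-z'N}h$; call this vector $v$. Then $b$ and $b'$ are the
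components in $H^{<0}$ of $g(s)^{-1}v$ and $g(s')^{-1}v$, respectively. We have
$\abs{s-s'}\leq Ce^{-2\pi y_k}$, and \eqref{eq:h-b} at the point $z'$ gives
$\abs{v}\leq Cy_k^d\abs{b'}$. Hence
\[
  \abs{b-b'}\leq Cy_k^d\,e^{-2\pi y_k}\abs{b'} .
\]
Since $y_k\to\infty$ and $b$ is bounded, it follows that $b'$ is bounded, and then that
$b'-b=O(e^{-y_k})$. Therefore $N_jb'=O(e^{-y_j}+e^{-y_k})$. As
$\Im z_j'=\min(y_j,y_k)$, the sequence $(z',h)$ is indeed tame. This completes the
induction.

For large $m$, the class $h$ thus lies in $K=\HR\cap\bigcap_j\ker N_j$. This space is
contained in $W_{-1}$, and $W_{-1}\cap F^0\cap\overline{F^0}=0$. The projection
$K\to H^{<0}$ is therefore injective. Since $E(z)^{-1}h=g(s)^{-1}h$ and $g(s)\to\id$, we
get $\abs{h}\leq C\abs{b}$ for large $m$. So the sequence of integral classes $h$ is
bounded, and has a constant subsequence.
\end{proof}

\end{document}
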